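# Photon statistics in waveguide QED at fixed optical depth: Exact solution for every geometry and sharp errors of higher-order mean field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the decay of $N$ inverted atoms on a waveguide, with freespace loss, in the limit $N\to\infty$ at fixed optical depth. The positions are arbitrary, and so are the left and right couplings, provided they are of order $1/N$. We prove that all multi-time photon correlations equal those of an explicit Gaussian field up to $O(1/N)$. For a partially chiral array in the mirror configuration, the gain exponent is set by the logarithmic mean of the forward and backward optical depths. For a general lattice constant, the two outputs become independent. We then go beyond the limit. The order-$n$ mean field method gives the $k$th Glauber function with error $O(N^{-\max\{n-k,\lfloor n/2\rfloor\}})$, and this exponent is sharp. This proves a conjecture of Eltohfa and Robicheaux and extends it to all $k$. Finally, we derive the $1/N$ term of $g^{(2)}(t,t)$, which describes the onset of second-order coherence, for every geometry.

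## I. Introduction

In waveguide quantum electrodynamics (WQED), distant atoms share a guided mode and can radiate collectively [1,2]. Experiments with about a thousand weakly coupled atoms have measured superradiant bursts and their photon correlations [3,4]. Such arrays generally have no permutation symmetry, so direct solution of the master equation is limited to small $N$.

Eltohfa and Robicheaux [5,6] studied the limit $N\to\infty$ at fixed $N\beta$, where $\beta$ is the single-atom coupling. Using second-order mean field (MF2), they obtained the power for a perfectly chiral and a perfectly symmetric array. They gave a proof of exactness for the symmetric array and supported the chiral result by series and numerical comparisons. Unequal left and right couplings and a general lattice constant were left open. From simulations of the symmetric array, they also conjectured which order of mean field is needed at each order in $1/N$.

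In this paper we settle these questions. 1) We obtain every multi-time correlation of both outputs, for every geometry, with a proved $O(1/N)$ error. 2) We determine the exact order of the error of MF-$n$ for every Glauber function. 3) We compute the leading deviation of $g^{(2)}(t,t)$ from 2.

Gaussian statistics and Bessel-function gain are familiar from the linearized theory of superfluorescence [7,8]. Chen et al. [9] recently included depletion in the forward power by assuming a uniform inversion. These treatments do not bound their error relative to the master equation. Rigorous large-$N$ results at fixed $\beta$ exist for the symmetric model [10]. Mirror symmetry breaking was studied in Refs. [11,12]. Cumulant expansions need not converge in general [13]. Our estimates borrow the idea of bounding a hierarchy of centered moments from Paul, Pulvirenti and Simonella [14]. The scaling $N^{1-\ell}$ of $\ell$-particle cumulants is known for exchangeable mean-field systems [15]. We prove the versions needed for dissipative, nonexchangeable atoms.

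Section II defines the model and states three theorems. Section III applies them to specific arrays. The proofs are in the appendices.

## II. Methods

Atoms $1,\dots,N$ are ordered along the waveguide at positions $z_j$ and start in $|ee\dots e\rangle$. There is no input field, and time is in units of the single-atom lifetime. Let $\sigma_j=|g\rangle\langle e|_j$ and $e_j=\sigma_j^\dagger\sigma_j$. The forward and backward branching ratios are assumed only to obey
$$\beta_j^++\beta_j^-\le \min\{1,B/N\}$$
for a fixed $B$. With $r_j=\sqrt{\beta_j^+}e^{-ik_0z_j}$ and $l_j=\sqrt{\beta_j^-}e^{ik_0z_j}$, define
$$K_{ij}=\bar r_ir_j\quad(i>j),\qquad K_{ij}=\bar l_il_j\quad(i<j),\qquad K_{ii}=0 .$$
The Markovian master equation $\dot\rho=\mathcal L\rho$ of Ref. [6] has the adjoint
$$\mathcal L^\dagger X=\sum_i\Big\{[\sigma_i^\dagger,X]\big(\tfrac12\sigma_i+b_i\big)+\big(\tfrac12\sigma_i^\dagger+b_i^\dagger\big)[X,\sigma_i]\Big\},\qquad b_i=\sum_jK_{ij}\sigma_j .\tag{1}$$
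It generates a completely positive, trace-preserving evolution.

Write $\sigma(v)=\sum_jv_j\sigma_j$. Up to phases, the outputs are $a_+=\sigma(r)$ and $a_-=\sigma(l)$, with powers $P_\pm=\langle a_\pm^\dagger a_\pm\rangle$. Multi-time correlators follow from quantum regression [16]. As in Ref. [6], let
$$h(t)=2-2e^{-t}-t,\qquad w(t)=h'(t)=2e^{-t}-1 .$$

All times lie in a fixed but arbitrary interval $[0,T]$. Constants in $O(\cdot)$ depend on $B$, $T$ and the orders involved, but not on $N$ or the geometry. For normalized correlations we also assume that $\sum_j\beta_j^\pm$ is bounded below for the outputs used.

### A. Thermodynamic limit for an arbitrary geometry

Set $M=K^{\mathsf T}$ and
$$\psi_+(t)=e^{-t/2}e^{h(t)M}r,\qquad\psi_-(t)=e^{-t/2}e^{h(t)M}l .$$
For detection events $x=(\mu,t)$ and $y=(\mu',t')$, with $\mu,\mu'=\pm$, let $G_0(x,y)=\psi_\mu(t)^\dagger\psi_{\mu'}(t')$.

**Theorem 1.** For every $k$,
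$$\big\langle a^\dagger(x_1)\cdots a^\dagger(x_k)\,a(y_k)\cdots a(y_1)\big\rangle=\sum_{\pi\in S_k}\prod_{m=1}^kG_0(x_m,y_{\pi(m)})+O(1/N).\tag{2}$$

Correlators with unequal numbers of $a$ and $a^\dagger$ vanish by phase symmetry. Thus the output is a Gaussian field with covariance $G_0$. The proof is in App. A.

The covariance reduces to a $2\times2$ response matrix. Let $U$ have columns $r$ and $l$, and put $R(u)=U^\dagger e^{uM}U$ and $F(u,u')=U^\dagger e^{uM^\dagger}e^{u'M}U$. Then $G_0=e^{-(t+t')/2}F(h(t),h(t'))$. Since $M+M^\dagger=UU^\dagger+O(1/N)$ in operator norm, we have $(\partial_u+\partial_{u'})F=R(u)^\dagger R(u')+O(1/N)$. Integration gives
$$F(u,u')=R(u'-u)+\int_0^uR(u-x)^\dagger R(u'-x)\,dx+O(1/N).\tag{3}$$

In the limit, $F_{\mu\mu}(u,u)$ is therefore nondecreasing in $u$. Hence the two times identified in Ref. [6] hold for every geometry. The enhancement over independent decay peaks at $t=\ln2$, where $h$ is largest. It turns into suppression at the zero $t_{sp}\approx1.59$ of $h$. Also, $g^{(2)}(t,t')\to2$ in either output whenever $h(t)=h(t')$.

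### B. Error of the higher-order mean field

MF-$n$ sets all cumulants of more than $n$ distinct atoms to zero, both in the equations of motion and in observables. Let $G^{(k)}(t)=\langle a_+^{\dagger k}a_+^k\rangle$ for $k\ge1$. It is convenient to let $G^{(0)}$ denote the mean excitation $N^{-1}\sum_j\langle e_j\rangle$.

**Theorem 2.** For $n\ge1$, $k\ge0$ and large $N$, the MF-$n$ solution exists on $[0,T]$, and
$$G^{(k)}-G^{(k)}_{\text{MF-}n}=O(N^{-\nu}),\qquad \nu=\max\{n-k,\lfloor n/2\rfloor\}.\tag{4}$$
Suppose further that $\beta_j^\pm=B_\pm/N$ with $B_+>0$, and that the array is chiral ($B_-=0$) or in the mirror configuration, $k_0(z_i-z_j)\in\pi\mathbb Z$. Then for each sufficiently small fixed $t>0$, the magnitude of the error is at least a positive constant times $N^{-\nu}$ for large $N$.

In particular, MF2 is exact in the limit for every $G^{(k)}$ and every geometry. The proof is in App. B.

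### C. First correction to the second-order coherence

Fix $t$. For $0\le s\le t$ define the vectors
$$v(s)=e^{-(t-s)/2}e^{[h(t)-h(s)]M}r,\qquad f(s)=e^{-s/2}e^{h(s)K}\,\overline{v(0)},\qquad\chi=Kf .$$
Let $d_i(s)$ solve
$$\dot d_i=-d_i-2\,\mathrm{Re}\Big\{\chi_i\big[\bar f_i-2e^{-s}(1-e^{-s})v_i\big]\Big\},\qquad d_i(0)=-|v_i(0)|^2 .\tag{5}$$

**Theorem 3.** For every geometry,
$$G^{(2)}(t)-2P_+(t)^2=-2\sum_i|v_i(0)|^4+8\,\mathrm{Re}\int_0^t\sum_iv_i\chi_i\,(2d_i+v_if_i)\,ds+O(N^{-2}).\tag{6}$$

Dividing by $\|v(0)\|^4=P_+^2+O(1/N)$ gives $g^{(2)}(t,t)-2$ with error $O(N^{-2})$. Only single-atom quantities have to be propagated. The proof is in App. C.

## III. Results

In this section $\beta_j^\pm=B_\pm/N$ and $B=B_++B_-$.

### A. Partially chiral array in the mirror configuration

Here the phases can be absorbed into the $\sigma_j$. Then $K_{ij}=B_+/N$ for $i>j$ and $K_{ij}=B_-/N$ for $i<j$. The same holds for a chiral array at any positions.

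The sum of the entries of $K^n$ runs over sequences of $n+1$ atoms, with weight $B_+/N$ for each descent and $B_-/N$ for each ascent. Sequences with a repeated atom contribute a fraction $O(n^2/N)$. The others are counted by the Eulerian numbers $\left\langle{n+1\atop m}\right\rangle$. Hence $R_{\mu\mu'}=\sqrt{B_\mu B_{\mu'}}\,\varphi(u)+O(1/N)$, where
$$\varphi(u)=\sum_{n\ge0}\frac{u^n}{n!\,(n+1)!}\sum_{m=0}^n\left\langle{n+1\atop m}\right\rangle B_+^mB_-^{n-m}=\oint_{|z|=B}\frac{dz}{2\pi i}\,e^{uz}\,\frac{e^{D/z}-1}{B_+-B_-e^{D/z}} .\tag{7}$$
Here $D=B_+-B_-$, the case $D=0$ is taken as a limit, and the last step uses Euler's generating function [17].

Equations (2) and (3) give, up to $O(1/N)$,
$$P_\pm=B_\pm e^{-t}\,\Gamma(t),\qquad\Gamma(t)=1+B\int_0^{h(t)}\varphi(u)^2du,\qquad g^{(2)}(0,t)=1+\frac{\varphi(h(t))^2}{\Gamma(t)} .\tag{8}$$

The two arrays of Ref. [6] are the endpoints. For $B_+=B_-$ we have $\varphi=e^{Bu/2}$ and $\Gamma=e^{Bh}$. For $B_-=0$ we have $\varphi=I_1(2\sqrt{Bu})/\sqrt{Bu}$ and $\Gamma=I_0(2\sqrt y)^2-I_1(2\sqrt y)^2$, where $y=Bh(t)$. This proves the chiral power formula of Ref. [6]. It also sums the correlation that was available there only as a series:
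$$g^{(2)}(0,t)=1+\frac{I_1(2\sqrt y)^2}{y\,[I_0(2\sqrt y)^2-I_1(2\sqrt y)^2]} .\tag{9}$$

Between the endpoints, the integrand of Eq. (7) has poles at $D/[\ln(B_+/B_-)+2\pi im]$, $m\in\mathbb Z$. The outermost pole is the logarithmic mean
$$\Lambda=\frac{B_+-B_-}{\ln B_+-\ln B_-},$$
and its residue is $\Lambda^2e^{\Lambda u}/(B_+B_-)$. Shrink the contour past this pole. As $B\to\infty$ at fixed $B_-/B_+>0$ and fixed $0<t<t_{sp}$, the limiting formulas (8) become
$$\Gamma(t)\sim\frac{B\Lambda^3}{2B_+^2B_-^2}\,e^{2\Lambda h(t)},\qquad g^{(2)}(0,t)\to1+\frac{2\Lambda}{B}.\tag{10}$$

Thus any backward coupling replaces the stretched exponential gain of the chiral array by a true exponential. For $B_-/B_+=0.01$, the exponent is already 43% of its symmetric value. The correlation then has a plateau at 1.43, whereas the chiral result (9) tends to 1.

### B. General lattice constant and mirror symmetry breaking

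Define
$$\varepsilon=\frac1N\max_m\Big|\sum_{j\le m}e^{2ik_0z_j}\Big| .$$
A lattice of spacing $a$ has $\varepsilon\le1/(N|\sin k_0a|)$. For independent random phases with $\mathbb E\,e^{2ik_0z_j}=0$, Doob's inequality gives $\mathbb E\,\varepsilon^2\le4/N$.

Split $M=M_++M_-$ into its parts containing $r$ and $l$. Then $(e^{uM_+}r)_j=r_j\xi_j$, where
$$\xi_j=\sum_n\binom{N-j}{n}\frac{(uB_+/N)^n}{n!}$$
is bounded and has bounded total variation in $j$. Summation by parts gives $\sum_{i<j}\bar l_ir_i\xi_i=O(\varepsilon)$, so $\|M_-e^{uM_+}r\|=O(\varepsilon)$. Duhamel's formula now gives $\|e^{uM}r-e^{uM_+}r\|=O(\varepsilon)$, and likewise for $l$. One more summation by parts shows that the overlap of the two resulting vectors is $O(\varepsilon)$.

Therefore, whenever $\varepsilon\to0$, the outputs become *independent* Gaussian fields. Each is the output of a chiral array with its own $B_\pm$.

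This solves mirror symmetry breaking in the limit. For $B_+=B_-$, the instantaneous intensities $W_\pm$ of the limiting field are independent exponential variables with equal means. The imbalance $(W_+-W_-)/(W_++W_-)$ is then uniform on $[-1,1]$ at every time and optical depth, and the left-right correlation is $g^{(2)}_{+-}=1$. In the mirror configuration the imbalance is zero and $g^{(2)}_{+-}(t,t)=2$.

### C. Beyond the thermodynamic limit

MF-$n$ is correct through order $1/N^m$ when $\nu\ge m+1$. By Theorem 2, the smallest such order is
$$n=m+1+\min\{k,m+1\}.\tag{11}$$

**Table I.** Smallest $n$ for which MF-$n$ is exact through a given order. Each entry is sufficient for every geometry and necessary for the arrays of Sec. III A.

| Quantity | $1$ | $1/N$ | $1/N^2$ | $1/N^3$ | $1/N^m$ |
|---|---|---|---|---|---|
| $e$ | 1 | 2 | 3 | 4 | $m+1$ |
| $P$ | 2 | 3 | 4 | 5 | $m+2$ |
| $G^{(2)}$ | 2 | 4 | 5 | 6 | $m+3$ ($m\ge1$) |
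| $g^{(2)}$ | 1 | 4 | 5 | 6 | $m+3$ ($m\ge1$) |
| $G^{(3)}$ | 2 | 4 | 6 | 7 | $m+4$ ($m\ge2$) |

The first four rows contain the conjecture of Ref. [6]. The $g^{(2)}$ row is checked at the end of App. B.

For the arrays of Sec. III A, expanding Eq. (6) at short times gives
$$N[2-g^{(2)}(t,t)]=2+4Bt+O(t^2)+O(1/N).\tag{12}$$

For the symmetric array the correction can be found at all times. To leading order in $1/N$, we have $\chi=Bf/2$ and $v_if_i=P_+(t)/N$. Equation (5) then gives $d_i=-v_if_i\,e^{-s}[1+BH(s)]$, where
$$H(s)=h(s)+\int_0^s\big(e^{Bh(s')}-1\big)ds' .$$
Therefore
$$g^{(2)}(t,t)=2-\frac1N\Big[2+4Bh(t)+8B^2\int_0^te^{-s}H(s)\,ds\Big]+O(N^{-2}).\tag{13}$$
Reference [6] obtained this correction numerically from MF4 and higher. The bracket is positive for $t\le t_{sp}$, so bunching is reduced throughout the superradiant interval.

## IV. Conclusion

At fixed optical depth, an inverted waveguide array emits Gaussian light whose covariance is determined by a $2\times2$ response matrix. We evaluated it for partially chiral mirror arrays and for general lattices. We also found the first correction to $g^{(2)}(t,t)$ and the mean field order needed for all higher corrections.

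The theorems hold for fixed $B$ on finite time intervals, and their constants grow with $B$ and $T$. They do not describe bursts in which the waveguide takes a finite fraction of the stored energy. Extending them to that regime, and to imperfect inversion, would be useful for comparison with experiment.

## Appendix A: Proof of the Gaussian law

Call a vector $v$ *delocalized* if $\max_j|v_j|=O(N^{-1/2})$. The vectors $r$ and $l$ are delocalized, and so is $\sqrt N$ times any row of $K$. The matrix $e^{uM}$ preserves this property because $|K_{ij}|\le B/N$.

### 1. A moment bound

At time $s$ let $\delta_j=e_j-e^{-s}$. A *word* is a product of letters $\sigma_j,\sigma_j^\dagger,\delta_j$ on distinct atoms. Its weight $\omega$ counts 1 for each $\delta$ and $\frac12$ for each other letter. A word has norm at most 1 and involves at most $2\omega$ atoms.

For any operator $\varrho$, let $y_\omega$ be the maximum of $|\mathrm{Tr}\,X\varrho|$ over words of weight $\omega$, or zero if there are none. Call $\varrho$ *tame* if there are $N$-independent constants $C_0,\theta,m\ge1$ such that
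$$\|\varrho\|_1\le C_0N^m,\qquad y_\omega\le C_0\,[\theta(\omega+1)/N]^\omega\quad\text{for all }\omega .\tag{A1}$$
The initial state is tame, since every nonempty word has zero mean in it.

**Lemma 1.** Tameness is preserved by (a) the maps $\varrho\mapsto\sigma(v)\varrho$ and $\varrho\mapsto\varrho\,\sigma(v)^\dagger$ with $v$ delocalized, and (b) evolution within $[0,T]$. The new constants are uniform in $N$, time and geometry.

*Proof.* (a) Multiplying a word on the right by $\sigma_j$ raises its weight by $\frac12$ if atom $j$ is absent. Otherwise the weight changes by $\pm\frac12$, because
$$\sigma^\dagger\sigma=\delta+e^{-s},\qquad\delta\sigma=-e^{-s}\sigma,\qquad\sigma^2=0 .$$
So the new maxima are at most $C(N^{1/2}y_{\omega+1/2}+\omega N^{-1/2}y_{\omega-1/2})$. This is at most $C'\sqrt{\omega+1}$ times the bound in Eq. (A1). Since $\sqrt{\omega+1}\le2^\omega$, it suffices to double $\theta$ and enlarge $C_0$. The trace norm grows by at most a factor $O(\sqrt N)$. The second map follows by taking adjoints.

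(b) The evolution does not increase $\|\varrho\|_1$. Single-atom decay, together with the explicit time dependence of $\delta$, sends a word $X$ to $-\omega X$.

In $K_{ij}[\sigma_i^\dagger,X]\sigma_j$, atom $i$ must belong to the word. The commutator changes the weight by $\pm\frac12$, since $[\sigma^\dagger,\sigma]=2\delta+w$ and $[\sigma^\dagger,\delta]=-\sigma^\dagger$. By part (a), the final weight is $\omega$ or $\omega+1$, or possibly $\omega-1$ if $j$ also belongs to the word. The adjoint term behaves in the same way. Therefore
$$\Big|\frac{d}{ds}\mathrm{Tr}\,X\varrho\Big|\le C\omega\Big(y_\omega+y_{\omega+1}+\frac\omega Ny_{\omega-1}\Big),\qquad C=C(B).\tag{A2}$$

Compare $y_\omega$ with
$$Y_\omega=C_1[\theta_s(\omega+1)/N]^\omega,\qquad\theta_s=\theta e^{9Cs}.$$
Choose $C_1>C_0$ so that $C_1\,2^{2N/\theta_T-1}>C_0N^m$ for all $N$. Initially every word lies strictly below its bound. Suppose that a word of weight $\omega$ is the first to reach it. Then $\omega>0$, since $\mathrm{Tr}\,\varrho$ is conserved.

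If $\theta_s(\omega+1)>2N$, then $Y_\omega\ge C_12^\omega>\|\varrho\|_1$, so the bound cannot be reached. Otherwise $Y_{\omega+1}\le6Y_\omega$ and $\omega Y_{\omega-1}/N\le Y_\omega$. The right side of Eq. (A2) is then at most $8C\omega Y_\omega$, which is less than $\dot Y_\omega=9C\omega Y_\omega$. This contradicts a first contact. ∎

As a by-product, $\langle e_ie_j\rangle-\langle e_i\rangle\langle e_j\rangle=O(N^{-2})$ for $i\ne j$. The $O(1/N)$ covariance reported for the chiral array in Ref. [6] is therefore absent. This does not affect their power formula.

### 2. Transport of the detection operators

Let $A=\alpha_1\cdots\alpha_k$, where $\alpha_m=\sigma(v_m(s))$ and $\dot v_m=(\frac12-wM)v_m$. Write $A_m$ and $A_{mm'}$ for the products with the indicated factors omitted. With $Z_i=2e_i-1=w+2\delta_i$ and $[\sigma_i,Z_i]=2\sigma_i$,
$$[\sigma_i^\dagger,A]=Z_i\sum_mv_{m,i}A_m+2\sigma_i\sum_{m<m'}v_{m,i}v_{m',i}A_{mm'} .$$
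Insert this in Eq. (1) and use $Z_i\sigma_i=-\sigma_i$. The terms containing $\frac12$ and $w$ cancel against $\partial_sA$, leaving the exact identity
$$(\partial_s+\mathcal L^\dagger)A=2\sum_{m,i}v_{m,i}\,\delta_ib_iA_m+2\sum_{m<m',\,i}v_{m,i}v_{m',i}\,\sigma_ib_iA_{mm'} .\tag{A3}$$
For two products $A,A'$ of lowering operators, Eq. (1) also gives
$$\mathcal L^\dagger(A'^\dagger A)=(\mathcal L^\dagger A')^\dagger A+A'^\dagger\mathcal L^\dagger A .\tag{A4}$$

By quantum regression, the left side of Eq. (2) is the final trace of an operator $\varrho(s)$ that starts as $\rho(0)$ and evolves under $\mathcal L$. It is multiplied on the left by $a_\mu$ at each event $y_m$, and on the right by $a_\mu^\dagger$ at each event $x_m$. By Lemma 1, $\varrho(s)$ is tame.

Assign to each event the solution $v(s)$ that equals $r$ or $l$ at the time of the event. This vector is delocalized, and $v(0)=\psi_\mu(t)$. Let $A(s)$ and $A'(s)$ be the products over the $y$ and $x$ events that are still in the future. The function $\mathrm{Tr}[A'^\dagger A\varrho](s)$ is continuous across events and ends at the desired correlator.

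Its derivative follows from Eqs. (A3) and (A4). Lemma 1(a) and Eq. (A1) give
$$\mathrm{Tr}[\delta_i\,b_iA_m\varrho A'^\dagger]=O(N^{-3/2}),\qquad\mathrm{Tr}[\sigma_i\,b_iA_{mm'}\varrho A'^\dagger]=O(N^{-1}).$$
Since $\sum_i|v_{m,i}|=O(\sqrt N)$ and $\sum_i|v_{m,i}v_{m',i}|=O(1)$, the derivative is $O(1/N)$.

At $s=0$ the function equals
$$\sum_{\pi\in S_k}\ \sum_{i_1,\dots,i_k\text{ distinct}}\ \prod_m\overline{v'_{m,i_m}}\,v_{\pi(m),i_m}.$$
Dropping the restriction to distinct indices changes this by $O(1/N)$ and gives Eq. (2). ∎

## Appendix B: Proof of the error of MF-$n$

### 1. Size of the cumulants

Define the cumulants $\kappa_S$ by writing each reduced state $\rho_S$ as the sum, over partitions of $S$, of tensor products of $\kappa$'s. Call $q=|S|-1$ the *rank* of $\kappa_S$.

Write $\mathcal L=\sum_i\mathcal D_i+\sum_{i\ne j}\mathcal L_{ij}$, where $\mathcal D_i$ is single-atom decay and $\mathcal L_{ij}$ contains $K_{ij}$ and $\bar K_{ij}$. Then $\|\mathcal L_{ij}\|=O(1/N)$ and $\mathrm{Tr}_i\mathcal L_{ij}=0$.

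Let $\sum'$ run over splittings $S=J\sqcup J'$ with $i\in J$ and $j\in J'$. Define
$$\kappa_S^{ij}=\kappa_S+{\sum}'\kappa_J\otimes\kappa_{J'},\qquad\Phi_S^{ij}=\mathrm{Tr}_j\,\mathcal L_{ij}\kappa^{ij}_{S\cup j}\quad(i\in S,\ j\notin S).$$
The cumulants obey
$$\dot\kappa_S=\sum_{i\in S}\mathcal D_i\kappa_S+\sum_{i\in S,\,j\notin S}\Phi_S^{ij}+\sum_{i\ne j\in S}\Big[\mathcal L_{ij}\kappa_S^{ij}-{\sum}'\Phi_J^{ij}\otimes\kappa_{J'}\Big].\tag{B1}$$

To verify this, substitute it into $\dot\rho_S=\sum_{\emptyset\ne J\subseteq S}\dot\kappa_J\otimes\rho_{S\setminus J}$ and use $\rho_S=\sum_{J\ni i,j}\kappa_J^{ij}\otimes\rho_{S\setminus J}$. The last sum in Eq. (B1) cancels the terms $\Phi_J^{ij}$ with $j\in S\setminus J$. What remains is the partial trace of the master equation. The relation between $\dot\rho$ and $\dot\kappa$ is triangular, so Eq. (B1) follows.

**Lemma 2.** A cumulant of rank $q$ is $O(N^{-q})$.

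*Proof.* After summing over $j$, Eq. (B1) contains three kinds of terms:

- cumulants of rank $q+1$, with total coefficient $O(1)$;
- products of total rank $q$, with total coefficient $O(1)$;
- products of total rank $q-1$, with coefficient $O(1/N)$.

Let $\tau_m(q)=\min\{q,(q+m)/2\}$. We show by induction on $m$ that all cumulants are $O(N^{-\tau_m(q)})$. Lemma 1 gives the case $m=0$, since a word on $\ell$ atoms has weight at least $\ell/2$.

To pass from $m$ to $m+1$, induct on $q$. Rank zero is trivial. The terms of rank $q+1$ are small enough because $\tau_m(q+1)\ge\tau_{m+1}(q)$. Products of cumulants of rank below $q$ are small enough because $\tau_{m+1}$ is subadditive and $1+\tau_{m+1}(q-1)\ge\tau_{m+1}(q)$. The remaining terms are linear in cumulants of rank $q$, with bounded coefficients. Since $\kappa_S(0)=0$ for $q\ge1$, Grönwall's inequality for the maximum over $S$ completes the step. Finally, take $m=q$. ∎

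### 2. Upper bound

On bounded sets, the truncated system is Lipschitz in the maximum norm, uniformly in $N$. By Lemma 2, the exact cumulants solve it with a residual $O(N^{-n})$. Grönwall's inequality shows that, for large $N$, the MF-$n$ solution exists on $[0,T]$ and stays within $O(N^{-n})$ of them.

Let $\Delta_S$ be the exact cumulant minus its MF-$n$ value, so that $\Delta_S=\kappa_S$ for $|S|>n$. With $\ell=|S|$,
$$\Delta_S=O\big(N^{-\max\{n,\ell-1\}}\big).\tag{B2}$$
This proves Eq. (4) for $k=0$.

For $k\ge1$, expand $G^{(k)}$ in cumulants. By phase symmetry, each nonzero factor has a *type* $(p,c)$: it contains $p$ letters $e$, $c$ letters $\sigma$ and $c$ letters $\sigma^\dagger$. The values of $p+c$ add up to $k$.

Such a factor carries couplings of size $O(N^{-p-c})$ and is summed over $O(N^{p+2c})$ choices of atoms. It therefore contributes $O(N^{1-p-c})=O(1)$, both exactly and in MF-$n$. Its error contributes $O(N^{-\nu_{p,c}})$, where
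$$\nu_{p,c}=\max\{n-c,\ p+c-1\}.\tag{B3}$$
This is at least $n-k$, because $c\le k$. It is also at least $\lfloor n/2\rfloor$, because the two entries add up to at least $n-1$. Telescoping the difference of products proves Eq. (4).

### 3. Lower bound

Choose phases so that $r_j>0$ and $K_{ij}\ge0$, with $K_{ij}=B_+/N$ for $i>j$. We show that the leading short-time coefficient of the error is a sum of terms of one sign.

*Short times.* Repeated differentiation of Eq. (B1) shows that all time derivatives obey the bounds of Lemma 2 and Eq. (B2). Induction on the order in $t$ and Taylor's theorem then give, uniformly in $N$,
$$\kappa_S=(t/N)^{\ell-1}[\gamma_S+O(t)],\qquad\Delta_S=N^{-n}t^{2n+1-\ell}[\eta_S+O(t)]\quad(\ell\le n+1).\tag{B4}$$
For $\ell=n+1$ we have $\eta_S=\gamma_S$.

Only terms of total rank $\ell-2$ contribute to $\gamma_S$. These are the two-factor part of $\mathcal L_{ij}\kappa_S^{ij}$ and the three-factor part of the last sum in Eq. (B1). For $\ell\le n$, only $\mathrm{Tr}_j\mathcal L_{ij}\Delta_{S\cup j}$ contributes to $\eta_S$.

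*Signs.* Let $\lambda$ count the letters $e$ and $\sigma$. We claim that $(-1)^{\lambda-1}\gamma_S\ge0$. This holds for a single atom.

Consider the part $K_{ij}[\sigma_i^\dagger,\,\cdot\,]\sigma_j$ of the generator. The adjoint part is identical with $\sigma$ and $\sigma^\dagger$ exchanged. On atom $i$ it sends $\sigma\to2e-1$ or $e\to-\sigma^\dagger$. The letter $2e-1$ acts as $2e$ in a cumulant of several atoms, and as $e$ in a single-atom factor at $t=0$. Both replacements therefore preserve $(-1)^\lambda$ times the sign of the coefficient. On atom $j$ it either sends $\sigma^\dagger\to e$ or introduces a new $\sigma$. Both raise $\lambda$ by one.

By induction, a two-factor term has sign $(-1)^{\lambda+1-2}$. A three-factor term, including its explicit minus sign, has sign $-(-1)^{\lambda+1-3}$. Both equal $(-1)^{\lambda-1}$, which proves the claim.

The same counting shows that every contribution to $\eta_S$ has sign $(-1)^{\lambda+n-\ell}$. Hence keeping any subset of contributions gives a lower bound on the magnitude.

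*Size.* Suppose that $c\ge1$ and that all atoms carrying $e$ lie to the right of the others in $S$. Then $|\gamma_S|$ is bounded below uniformly in $N$. To see this, keep the two-factor term with $J'=\{j\}$ and choose $i$ and $j$ as follows.

- If $p\ge1$, let $i$ be the leftmost $e$ atom and $j$ any $\sigma^\dagger$ atom. The type becomes $(p-1,c)$.
- If $p=0$, let $i$ be the rightmost atom and $j$ an atom with the opposite letter. The type becomes $(1,c-1)$.

Both steps have $i>j$ and preserve the ordering condition. The process ends at a single atom, with value 1.

Next consider $\eta_S$ of type $(0,k)$, with $2k\le n+1$. Place one $\sigma$ atom in the right third of the array and the other atoms in the left third. Apply $\sigma_i\to2e_i\sigma_j$ repeatedly, each time to the newest $\sigma$, with decreasing $j$ in the middle third, until there are $n+1$ atoms. Each step has weight $B_+/N$, and a positive fraction of all sequences of $j$'s is allowed. The final set satisfies the ordering condition.

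So $|\eta_S|$ is bounded below for a positive fraction of the sets $S$. One further step, $e_i\to-\sigma_i^\dagger\sigma_j$, gives the same conclusion for type $(1,0)$. This proves sharpness for $k=0$.

*The leading term for $k\ge1$.* By Eq. (B3), the types with $\nu_{p,c}=\nu$ are as follows.

- If $2k\le n+1$, the only one is $(0,k)$.
- If $2k>n+1$ and $n$ is odd, the only one is $(0,\frac{n+1}2)$.
- If $2k>n+1$ and $n$ is even, they are $(1,\frac n2)$, $(0,\frac n2)$ and $(0,\frac n2+1)$. By Eq. (B4), the first is of order $t^n$ and the other two are $O(t^{n+1})$.

Thus one type dominates, at some order $t^\mu$. Among the factors that accompany it, cumulants of type $(1,0)$ equal $1+O(t)$, and all other factors contribute $O(t)$. The error is therefore
$$N^{-\nu}\big[c_Nt^\mu+O(t^{\mu+1})+O(1/N)\big],$$
with $|c_N|$ bounded below. This proves Theorem 2. ∎

Finally, consider $g^{(2)}=G^{(2)}/P_+^2$. For $n\ge3$, the error of $P_+$ is of higher order in $1/N$ than that of $G^{(2)}$. For $n=2$, they are of order $t^3/N$ and $t^2/N$ respectively, so they cannot cancel. MF1 gives $g^{(2)}=2+O(1/N)$ in general and $2-2/N$ for equal couplings, which misses the term $4Bt$ in Eq. (12). This establishes the $g^{(2)}$ row of Table I.

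## Appendix C: First correction to $g^{(2)}$

We use *ordered cumulants*. These are defined by the usual partition formula, with the order of the operators retained within each block.

An ordered cumulant of single-atom operators on $\ell$ distinct atoms is $O(N^{1-\ell})$. To see this, expand it in the $\kappa_J$. It vanishes identically if the atoms form two independent groups. So the sets $J$ in each surviving monomial connect all $\ell$ atoms, and their ranks add up to at least $\ell-1$. Lemma 2 gives the bound.

Summing over atoms, an ordered cumulant of $m$ delocalized operators is $O(N^{1-m/2})$. If an operator on one fixed atom is included as well, it is $O(N^{-m/2})$. Each $b_i$ is $N^{-1/2}$ times a delocalized operator.

Let $\alpha=\sigma(v(s))$, with $v$ as in Sec. II C, and take averages in $\rho(s)$. Put
$$\Pi_k=\langle\alpha^{\dagger k}\alpha^k\rangle,\qquad\tilde d_i=\langle\alpha^\dagger e_i\alpha\rangle-\langle e_i\rangle\Pi_1 .$$
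Then $\Pi_k(t)=G^{(k)}(t)$. Initially, $\Pi_2-2\Pi_1^2=-2\sum_i|v_i(0)|^4$ and $\tilde d_i=-|v_i(0)|^2$.

Equations (A3) and (A4) give
$$\frac{d}{ds}(\Pi_2-2\Pi_1^2)=\mathrm{Re}\sum_i\Big\{8v_i\big[\langle\alpha^{\dagger2}\delta_ib_i\alpha\rangle-2\Pi_1\langle\alpha^\dagger\delta_ib_i\rangle\big]+4v_i^2\langle\alpha^{\dagger2}\sigma_ib_i\rangle\Big\}.\tag{C1}$$
Expand in ordered cumulants, using phase symmetry and $\langle\delta_i\rangle=O(1/N)$. The square bracket equals $2\langle\alpha^\dagger b_i\rangle\tilde d_i+O(N^{-5/2})$. The last average equals $2\langle\alpha^\dagger\sigma_i\rangle\langle\alpha^\dagger b_i\rangle+O(N^{-2})$. It remains to evaluate these factors.

First,
$$\frac d{ds}\langle\alpha^\dagger\sigma_i\rangle=-\tfrac12\langle\alpha^\dagger\sigma_i\rangle+w\langle\alpha^\dagger b_i\rangle+2\langle\alpha^\dagger\delta_ib_i\rangle+2\sum_j\bar v_j\langle b_j^\dagger\delta_j\sigma_i\rangle .$$
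By Lemma 1, the last two terms are $O(N^{-3/2})$. Hence $\langle\alpha^\dagger\sigma_i\rangle=f_i+O(N^{-3/2})$ and $\langle\alpha^\dagger b_i\rangle=\chi_i+O(N^{-3/2})$.

Second, the calculation leading to Eq. (A3) gives
$$(\partial_s+\mathcal L^\dagger)(\sigma_i\alpha)=\big(-\tfrac12\sigma_i+Z_ib_i\big)\alpha+2v_i\sigma_ib_i+2\sum_jv_j\delta_jb_j\sigma_i .$$
Multiply on the left by $\alpha^\dagger\sigma_i^\dagger$, and use $\sigma_i^\dagger Z_i=-\sigma_i^\dagger$ and $\sigma_i^\dagger\delta_i\sigma_i=-e^{-s}e_i$. For $E_i=\langle\alpha^\dagger e_i\alpha\rangle$ this gives
$$\dot E_i=-E_i+2\,\mathrm{Re}\Big[-\langle\alpha^\dagger\sigma_i^\dagger b_i\alpha\rangle+2(1-e^{-s})v_i\langle\alpha^\dagger e_ib_i\rangle+2\sum_{j\ne i}v_j\langle\alpha^\dagger e_i\delta_jb_j\rangle\Big].$$

By Lemma 1, replacing $e_i$ by $e^{-s}$ in the last two terms costs $O(N^{-2})$. The last term then contributes $e^{-s}\dot\Pi_1+O(N^{-2})$. The cumulant expansion gives
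$$\langle\alpha^\dagger\sigma_i^\dagger b_i\alpha\rangle=\Pi_1\langle\sigma_i^\dagger b_i\rangle+\chi_i\bar f_i+O(N^{-2}).$$
Now subtract the derivative of $\langle e_i\rangle\Pi_1$, using $\frac d{ds}\langle e_i\rangle=-\langle e_i\rangle-2\,\mathrm{Re}\langle\sigma_i^\dagger b_i\rangle$ and $\dot\Pi_1=O(1/N)$. The result is that $\tilde d_i$ obeys Eq. (5) up to $O(N^{-2})$.

Thus $\tilde d_i=d_i+O(N^{-2})$, and integrating Eq. (C1) gives Eq. (6). ∎
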